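# Flag-transitive symmetric designs of Cameron–Praeger type: all parameters, and new infinite families

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cameron and Praeger gave a construction of point-imprimitive designs and a criterion for their flag-transitivity. We determine all parameters of flag-transitive symmetric designs in a class containing all the symmetric 2-designs they construct, with no further assumption on the group. Apart from at most seven designs, the parameters are those of the symplectic designs $S^-(n)$. For each $n\ge3$ we then construct $2+\varphi(n)(\varphi(n)-2)/2$ non-isomorphic flag-transitive designs with these parameters. All but one of them have a soluble, point-imprimitive full automorphism group.

## 1. Introduction

Let $\mathcal D$ be a symmetric $2$-$(v,k,\lambda)$ design whose points are partitioned into $d>1$ classes of size $c$. A *trace* is a non-empty intersection of a block with a class. An *affine design* is a resolvable 2-design in which any two non-parallel blocks meet in the same number of points. We study the following property.

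> **(R)** Each block misses exactly one class, and the distinct traces on each class form an affine design.

Cameron and Praeger [CP] construct partitioned designs and give necessary and sufficient conditions for the stabiliser of the partition to be flag-transitive. Their criterion does not say for which parameters it can be met. Every symmetric 2-design produced by their construction has property (R), as we show in Proposition 3.1.

### Previous results

* The flag-transitive examples in [CP] are the designs $S^-(n)$ and designs with parameters $(45,12,3)$, $(96,20,4)$ and $(1408,336,80)$.
* A theorem of Montinaro [M] settles the case where the affine design is a plane.
* Montinaro and Praeger [MP] singled out property (R) and announced an "almost complete classification" when the group is **non-soluble**. I know this work only through its abstract, and do not use it.
* Galici and Montinaro [GM] treat $v<100$. They give two flag-transitive $(64,28,12)$ designs with group $2^8{:}\mathrm{PSL}_2(7)$.
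* Lempken's $(144,66,30)$ design admits $M_{12}$ as a flag-transitive imprimitive group; see [BD].

The previously known infinite families of symmetric designs with a flag-transitive imprimitive group are, to my knowledge, the $S^-(n)$ and certain complements of projective spaces [CK]. All of these have 2-transitive full automorphism groups.

### New results

**Theorem A.** *Suppose that $\mathcal D$ has property (R), and that $G\le\operatorname{Aut}\mathcal D$ is flag-transitive and preserves the partition. Then one of the following holds.*

* **(a)** *$(v,k,\lambda)=(4^n,\ 2^{n-1}(2^n-1),\ 2^{n-1}(2^{n-1}-1))$ with $n\ge2$, and the traces on a class are the hyperplanes of $\mathrm{AG}(n,2)$.*
* **(b)** *$\mathcal D$ is the $(45,12,3)$ design of [P, Construction 4.2] or one of the four $(96,20,4)$ designs of [LPR].*
* **(c)** *$G=M_{12}$ and $\mathcal D$ is Lempken's $(144,66,30)$ design.*
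* **(d)** *$\mathcal D$ is the $(1408,336,80)$ design of [CP].*

*All these parameter sets occur.*

For non-soluble groups this presumably overlaps with [MP]. Theorem A also covers soluble groups, and it leaves no parameter set undecided. The main new tool is a probabilistic bound on the kernel of the action on the classes (Lemma 5.4).

We do not classify case (a) up to isomorphism, but we show that it contains many designs. Let $F=\mathbb F_{2^n}$ with $n\ge3$, and let $\operatorname{Tr}$ be its absolute trace. Let $\sigma$ generate $\operatorname{Aut}F$, and let $1\le w<n$ with $\gcd(w,n)=1$. Put
$$\nu(z)=z^{1+\sigma+\dots+\sigma^{w-1}}.$$
Let $\mathcal D(\sigma,w)$ have points $(x,y)\in F^2$ and blocks $[a,b]\in F^2$, incident when
$$\operatorname{Tr}\big((x+a)\,\nu(y+b)\big)=1.$$
Its classes are the sets $F\times\{y\}$.

**Theorem B.**

1. *$\mathcal D(\sigma,w)$ arises from the Cameron–Praeger construction, has the parameters in (a), and admits a soluble flag-transitive group preserving the partition.*
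2. *For $w=1$ it is $S^-(n)$. For $w\ge2$ its full automorphism group preserves the partition, and is an extension of an elementary abelian 2-group by $\mathrm{A\Gamma L}_1(2^n)$.*
3. *$\mathcal D(\sigma,w)\cong\mathcal D(\sigma',w')$ if and only if $w=w'$ and either $w\in\{1,n-1\}$ or $\sigma'=\sigma^{\pm1}$.*

*Thus, with $\varphi$ denoting Euler's function, these designs fall into exactly $2+\varphi(n)(\varphi(n)-2)/2$ isomorphism classes.*

This number tends to infinity with $n$. To my knowledge, Theorem B gives the first infinite family of flag-transitive symmetric designs whose full automorphism groups are point-imprimitive.

For $n=3$, $w=2$ we obtain a flag-transitive imprimitive $(64,28,12)$ design with soluble automorphism group. The three designs with these parameters in [GM, Theorem 1.1] all have insoluble groups, so this design must be added to that list.

The underlying difference sets are of Maiorana–McFarland type [McF], and the case $w=n-1$ is one of Dillon's partial spread difference sets [D]. The automorphisms giving flag-transitivity are close to the bilinear maps in Yoshiara's dual hyperovals [Y].

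## 2. Quoted results

Besides Zsigmondy's theorem and standard facts about particular simple groups, we use the following results. Several depend on the classification of finite simple groups.

**(Q1)** (Bose; see [BJL, §II.8].) A resolvable 2-design on $c$ points, with $r$ parallel classes of $s$ blocks, satisfies $c\le r(s-1)+1$. Equality holds if and only if it is affine. In that case $s^2\mid c$, and two points lie on $(r-1)/s$ blocks.

**(Q2)** [Z] A flag-transitive group of a non-trivial 2-design whose replication number is coprime to its $\lambda$ is primitive of affine or almost simple type.

**(Q3)** [C, Chapter 7] A 2-transitive group of degree $d$ is affine or is of one of the following types:

* alternating or symmetric;
* $\mathrm{PSL}_m(Q)$ on projective points;
* $\mathrm{PSU}_3(Q)$, $\mathrm{Sz}(Q)$ or $\mathrm{Ree}(Q)$ in its natural action;
* $\mathrm{Sp}_{2m}(2)$ with $m\ge3$ and $d=2^{m-1}(2^m\pm1)$, with point stabiliser $\mathrm O^\pm_{2m}(2)$;
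* one of the groups in the table.

| $d$ | 11 | 11 | 12 | 12 | 15 | 22 | 23 | 24 | 176 | 276 |
|---|---|---|---|---|---|---|---|---|---|---|
| socle | $L_2(11)$ | $M_{11}$ | $M_{11}$ | $M_{12}$ | $A_7$ | $M_{22}$ | $M_{23}$ | $M_{24}$ | $HS$ | $Co_3$ |
| socle of stabiliser | $A_5$ | $A_6$ | $L_2(11)$ | $M_{11}$ | $L_3(2)$ | $L_3(4)$ | $M_{22}$ | $M_{23}$ | $U_3(5)$ | $McL$ |

In particular, a non-affine 2-transitive group of degree $2^n$ either contains $A_{2^n}$, or lies in $\mathrm{PGL}_2(2^n-1)$ with $2^n-1$ prime.

**(Q4)** The least index of a proper subgroup of a non-abelian simple group $T$ exceeds $|\operatorname{Out}T|$ (see [AG]). For $T=\Omega^\pm_{2a}(2)$ with $a\ge4$, this index is at least $2^{2a-2}$ [KL, §5.2].

**(Q5)** ([LS]; [KL, §5.3].) A non-trivial projective representation in characteristic $p$ has degree at least:

* $r-2$ for $A_r$ with $r\ge9$;
* $Q^{m-1}-1$ for $\mathrm{PSL}_m(Q)$ with $m\ge3$, $p\nmid Q$ and $(m,Q)\ne(3,2),(3,4)$;
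* $2^{m-2}(2^{m-1}-1)$ for $\mathrm{Sp}_{2m}(2)$ with $m\ge4$ and $p$ odd.

**(Q6)** [K] A subgroup of $\mathrm{GL}_n(2)$ containing a Singer cycle has a naturally embedded normal subgroup $\mathrm{GL}_{n/m}(2^m)$ for some $m\mid n$.

**(Q7)** [M] A symmetric design with a flag-transitive imprimitive group, traces of size at least 3, and $k>\lambda(\lambda-3)/2$ is as in Theorem A(b).

**(Q8)** [BD, Theorem 1.1] Lempken's design is the unique non-trivial 2-design on which $M_{12}$ is flag-transitive and point-imprimitive. The point stabiliser is $L_2(11)$ and lies in a subgroup $M_{11}$.

## 3. First reductions

**Proposition 3.1.** *Every symmetric 2-design given by the construction in [CP, §3] has property (R).*

*Proof.* The ingredients of the construction are:

* a resolvable $2$-$(v_0,k_0,\lambda_0)$ design $\mathcal D_0$, where $2\le k_0<v_0$, with $r$ parallel classes of $s$ blocks;
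* a symmetric $2$-$(v_1,r,\lambda_1)$ design;
* a transversal design $\mathcal D_2$ with $r$ groups of size $s$, with $b_2$ blocks of size $k_2\le r$, index $\lambda_2$, and replication number $r_2=(r-1)s\lambda_2/(k_2-1)$.

The output has $v_1$ classes. The traces on each class form $\mathcal D_0$, and each block meets $k_2$ classes. By [CP, §3], the output is a symmetric 2-design exactly when $b_2=v_0$ and $\lambda_1=\lambda_0(r-1)s/(k_2-1)$.

The Gram matrix of the points of $\mathcal D_2$ is $r_2I+\lambda_2(J_{rs}-I_r\otimes J_s)$. Its eigenvalues are $r_2k_2$, $r_2$ and $r_2-s\lambda_2$, with multiplicities $1$, $r(s-1)$ and $r-1$. Its rank is at most $b_2=v_0$, and $v_0\le r(s-1)+1$ by (Q1).

So equality holds and $r_2=s\lambda_2$. Hence $\mathcal D_0$ is affine and $k_2=r$. Then $\lambda_1=\lambda_0s=r-1$, which gives $v_1=r+1$. ∎

In particular $k_2=r$ always holds, a point raised in [CP, §9].

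Until the end of Section 5, assume the hypotheses of Theorem A. Write $\Delta_i$ ($i\in I$) for the classes and put $r=d-1$. Let $\Gamma_j$ be the set of blocks missing $\Delta_j$, so that $|\Gamma_j|=c$. Let $K$ be the kernel of $G$ on $I$, and put $X=G/K$.

By flag-transitivity all traces have the same size $\ell$, and $k=r\ell$. Suppose that $\alpha\in B$, and that $O$ is a $G_\alpha$-invariant set of points not containing $\alpha$. Double counting gives
$$k\,|B\cap O|=\lambda|O|.\tag{1}$$
The dual statement also holds.

Put $s=c/\ell$, an integer greater than 1. Apply (1) to the complement of the class of $\alpha$, and then to that class with $\alpha$ removed. This gives $\lambda=\ell(r-1)/s$ and $c-1=r(s-1)$.

By (Q1), the affine design on a class therefore has $r$ parallel classes, and two of its points lie on $e=(r-1)/s$ traces. Thus
$$r=es+1,\qquad \ell=e(s-1)+1,\qquad c=r(s-1)+1,\qquad \lambda=e\ell,\qquad k-\lambda=\ell^2.\tag{2}$$
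So $r$ is coprime to $e$, $\ell$ and $c$. Since $s\mid\ell$, we also have $e\equiv1\pmod s$.

If $e=1$, then $(v,k,\lambda)=(s^2(s+2),s(s+1),s)$. This gives (a) when $s=2$, and (b) by (Q7) when $s\ge3$. **From now on assume $e>1$.** Then $e>s$, $r>s^2$ and $r\ge7$.

**Lemma 3.2.**

1. *$X$ is 2-transitive on $I$.*
2. *$G_i$ is primitive on $\Delta_i$ and on $\Gamma_i$. If $s=2$, it is 2-transitive on $\Delta_i$.*
3. *The kernel of $G_i$ on $\Delta_i$ lies in $K$.*
4. *If $G$ has a normal subgroup of order $d$ that is transitive on $I$, then $s=2$.*

*Proof.* (1) The stabiliser of a block in $\Gamma_j$ fixes $j$ and is transitive on $I\setminus\{j\}$.

(2) By equations (1) and (2), every non-trivial subdegree of $G$, on points or on blocks, is divisible by $r$. So a block of imprimitivity in $\Delta_i$ or $\Gamma_i$ has size $a\equiv1\pmod r$. Then also $c/a\equiv1\pmod r$. As $c<r^2$, we get $a\in\{1,c\}$. If $s=2$, then $c-1=r$, which gives 2-transitivity.

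(3) The orbits of this kernel on $I\setminus\{i\}$ have a common length $z$ dividing $r$. Fix two points of $\Delta_i$. The number of blocks of $\Gamma_j$ through both is constant as $j$ runs over one of these orbits. So $z$ divides $\lambda=e\ell$, and hence $z=1$.

(4) Such a subgroup is semiregular on points and on blocks. By equation (1), a block meets each of its point orbits in $0$ or $e+1$ points. For distinct orbits $O,O'$ we have
$$\sum_B|B\cap O|^2-\sum_B|B\cap O|\,|B\cap O'|=d(k-\lambda)=d\ell^2.$$
Both sums are divisible by $d(e+1)^2$. So $e+1$ divides $\ell=e(s-1)+1$, and therefore divides $s-2$. Since $e>s$, this forces $s=2$. ∎

By (Q2), the group induced by $G_i$ on $\Delta_i$ is of affine or almost simple type.

## 4. The case $K=1$

**Proposition 4.1.** *If $K=1$, then (c) holds.*

*Proof.* The group $L=G_i$ is faithful on $\Delta_i$, by Lemma 3.2(3). A normal subgroup of $L$ of order $c$ would act trivially on $I\setminus\{i\}$, since $\gcd(c,r)=1$. So $L$ is almost simple, with socle $T$ say. Counting flags shows that $c\ell$ divides $|L|$.

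Suppose that $G$ is affine on $I$. By Lemma 3.2(4), $s=2$. So $c=d=2^n$ with $n\ge3$, and $L$ is 2-transitive of degree $2^n$. Since $L$ is faithful on $2^n-1$ points, (Q3) gives $L\le\mathrm{PGL}_2(r)$. The order of this group has 2-part $2^{n+1}$, which is less than $c\ell=2^{2n-1}$. This is a contradiction.

For the linear, unitary, Suzuki and Ree groups in (Q3), the point stabiliser has a non-trivial soluble normal subgroup. So $T$ is $A_r$, $\Omega^\pm_{2m}(2)$, or a group in the last row of the table.

*Suppose $s=2$.* Then $L$ has a 2-transitive action of degree $d\ge8$. Comparing the possible socles $T$ with (Q3) leaves only $d=12$. Since $|M_{11}|<144\cdot66$, we have $G=M_{12}$, and (Q8) applies.

*Suppose $s>2$.* Recall that $r-1=es$, with $e>s$ and $e\equiv1\pmod s$. For the groups in the table this leaves
$$(r,s,c\ell)=(21,\,4,\,2^{10}),\qquad(22,\,3,\,3^3\cdot5^2),\qquad(175,\,3,\,351\cdot117).$$
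In none of these cases does $c\ell$ divide $|L|$. For $\Omega^\pm_{2m}(2)$ with $m=3,4$, the number $r-1\in\{26,34,118,134\}$ is twice a prime, which is impossible. So $T=A_r$, or $T=\Omega^\pm_{2m}(2)$ with $m\ge5$.

Let $S$ be the stabiliser in $T$ of a parallel class on $\Delta_i$. Its index divides $r$, so is coprime to $c$. Hence $S$ is transitive on $\Delta_i$, and therefore on the $s$ traces of that parallel class.

If $T=A_r$, then $S$ is $A_r$ or $A_{r-1}$, and neither has such an action.

If $T=\Omega^\pm_{2m}(2)$, then $S$ has odd index at most $r$. So it is $T$ or the parabolic subgroup $2^{2m-2}{:}\Omega^\pm_{2m-2}(2)$. In either case $S$ is generated by conjugates of $\Omega^\pm_{2m-2}(2)$. By (Q4) these act trivially on $s$ points, since $s<\sqrt r<2^m$. This is a contradiction. ∎

## 5. The case $K\neq1$

### The structure of the kernel

**Lemma 5.1.** *For some prime $p$, the group $G$ has an elementary abelian normal $p$-subgroup $P\le K$ that is transitive on every $\Delta_i$ and every $\Gamma_j$, with $C_K(P)=P$.*

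*Proof.* Suppose that $G_i^{\Delta_i}$ is almost simple with socle $T$. Then $T\le K^{\Delta_i}$, so Lemma 3.2 gives $r\le|G_i:K|\le|\operatorname{Out}T|$. But $T$ acts non-trivially either on the $r$ parallel classes or on the $s$ traces in one of them. This contradicts (Q4).

So $G_i^{\Delta_i}$ has a regular elementary abelian socle $W_i$, a $p$-group. Let $N\le K$ be a minimal normal subgroup of $G$. Then $W_i\trianglelefteq N^{\Delta_i}$, so $N$ is abelian and $N^{\Delta_i}=W_i$.

Let $P$ consist of the elements of $K$ that induce an element of $W_i$ for every $i$. It contains $N$, and it is elementary abelian and normal in $G$. Each $W_i$ is self-centralising, so $C_K(P)=P$. Transitivity on $\Gamma_j$ follows from Lemma 3.2(2). ∎

Now $c$ and $s$ are powers of $p$, and $s-1$ divides $c-1$. Since $e>1$, we have
$$s=p^f,\qquad c=s^n,\qquad r=1+s+\dots+s^{n-1},\qquad n\ge3.$$

The $P$-orbits on the $r$ parallel classes of $\Delta_i$ have equal length, and $p\nmid r$. So $P$ fixes each parallel class. The traces are therefore cosets of subgroups of index $s$ in $W_i$. If $s=2$, this gives (a).

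**From now on assume $s>2$.** We record two numerical facts. First,
$$r>n^2f.\tag{3}$$
This holds for $n=3$, and follows for larger $n$ by induction. Second, $d\equiv2\pmod s$, and $4\mid s$ if $p=2$. Hence
$$\text{if $d$ is a prime power or $4\mid d$, then $p$ is odd and $p\nmid d$.}\tag{4}$$

Let $P_i$ and $P^j$ be the kernels of $P$ on $\Delta_i$ and on $\Gamma_j$. Each has index $c$.

For $i\ne j$, the traces of the blocks of $\Gamma_j$ on $\Delta_i$ form one $P$-orbit, which is a parallel class. As $j$ varies, each of the $r$ parallel classes occurs, and so occurs exactly once. Let $P_i^j$ be the common stabiliser in $P$ of the traces of $\Gamma_j$ on $\Delta_i$. It has index $s$ and contains $P_iP^j$.

Let $V$ be the character group of $P$, regarded as an $\mathbb F_p$-space. Let $V_i$, $V^j$ and $V_i^j$ be the annihilators of $P_i$, $P^j$ and $P_i^j$. Then $V=\sum_iV_i$ and $V_i^j\le V_i\cap V^j$. A *spread* is a family of subspaces that partitions the non-zero vectors.

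**Lemma 5.2.** *An element of $P\setminus P_i$ lies in $P_i^j$ for exactly $e$ values of $j$. An element of $P\setminus P^j$ lies in $P_i^j$ for exactly $e$ values of $i$. The families $(V_i^j)_{j\ne i}$ and $(V_i^j)_{i\ne j}$ are spreads of $V_i$ and $V^j$ respectively.*

*Proof.* If $g\notin P_i$ and $\alpha\in\Delta_i$, then $\alpha$ and $\alpha^g$ lie on exactly $e$ common traces. If $g\notin P^j$ and $B\in\Gamma_j$, then
$$e\ell=|B\cap B^g|=\ell\cdot\#\{i:g\in P_i^j\}.$$
This proves the first two statements.

Now sum the non-trivial characters in all members of either family, with multiplicity. On $P_i$ (respectively $P^j$) the sum has value $r(s-1)=c-1$. Elsewhere it has value $es-r=-1$. So it is the sum of the non-trivial characters in $V_i$ (respectively $V^j$), each taken once. ∎

**Lemma 5.3.** *The group $G_i/P$ is faithful on $V_i$, and $G/P$ is faithful on $V$. The group $Z=K/P$ acts on each $V_i$ inside a field of endomorphisms of order at most $s$. It is cyclic of order dividing $s-1$.*

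*Proof.* We use the classical fact that the endomorphisms preserving every member of a non-trivial spread form a field. Indeed, suppose such an endomorphism kills $a\ne0$. For $b$ outside the member containing $a$, the vectors $b$ and $a+b$ lie in different members and have the same image. So that image is zero, and the endomorphism is zero. The ring is therefore a finite division ring, and each member of the spread is a vector space over it.

An element $g\in K$ preserves all the $V_i^j$. So $g-1$ is zero or invertible on each $V_i$ and on each $V^j$. If it is zero on one $V_i$, then it is zero on $V^j$ for all $j\ne i$, and hence on every $V_{i'}$. In that case $g\in C_K(P)=P$.

An element of $G_i$ that is trivial on $V_i$ fixes each $V_i^j$, so it lies in $K$. This proves the assertions about $G_i/P$ and $Z$.

It follows that $C_G(P)\cap G_i=P$. Suppose $C_G(P)\ne P$. Then $C_G(P)/P$ induces a regular normal subgroup of $X$, so $d$ is a prime power. By (4), $p\nmid d$. Hence $C_G(P)=P\times E$, where $E$ has order $d$ and is normal in $G$. This contradicts Lemma 3.2(4). ∎

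The next lemma shows that $\dim V$ is very small compared with $d$.

**Lemma 5.4.** *We have $\dim V\le n(n+1)f$. If $p$ is odd, then $\dim V\le n^2f$.*

*Proof.* Put $h=n$ if $p$ is odd, and $h=n+1$ if $p=2$. Choose an $h$-subset $J\subseteq I$ uniformly at random, and put $P_J=\bigcap_{i\in J}P_i$.

Fix $j$, and suppose $P_J\not\le P^j$. Then some subgroup of order $p$ in $P/P^j$ lies in $P_i^j/P^j$ for all $i\in J\setminus\{j\}$. There are $(c-1)/(p-1)$ subgroups of order $p$. By Lemma 5.2, each of them confines $J$ to a specified set of $e+1$ indices.

Since $d=es+2$, we have $(e+1-a)/(d-a)\le1/s$ for $1\le a<h$. So the expected number of $j$ with $P_J\not\le P^j$ is at most
$$d\cdot\frac{c-1}{p-1}\cdot\binom{e+1}{h}\Big/\binom dh\ <\ \frac{(e+1)s^{\,n-h+1}}{p-1}\ \le\ \frac{(e+1)s}{2}\ \le\ d-(e+1).$$
The last inequality is equivalent to $(e-1)(s-2)\ge0$.

Hence, for some $J$, the group $P_J$ lies in more than $e+1$ of the groups $P^j$. A non-identity element of $P$ lies outside some $P_i$, so by Lemma 5.2 it lies in at most $e+1$ of the $P^j$. Therefore $P_J=1$, and $|P|\le c^h$. ∎

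### The group induced on the classes

**Lemma 5.5.** *$X$ is not affine.*

*Proof.* Suppose that $X$ has an elementary abelian socle $E$ of order $d$, a power of the prime $\rho$. By (4), $p$ is odd and $p\ne\rho$.

We use the following consequence of Clifford's theorem. Suppose a group has a normal subgroup isomorphic to $E$ and permutes its non-identity elements transitively. Then it also permutes the non-trivial characters of that subgroup transitively. So any module in characteristic $p$ on which the subgroup acts non-trivially has dimension at least $r$.

The derived group of $G/P$ centralises the cyclic group $Z$, and $E\le X'$. So the preimage of $E$ in $G/P$ is a central extension of $E$ by $Z$, and is nilpotent. Let $R$ be its Sylow $\rho$-subgroup.

If $\rho\nmid|Z|$, then $R\cong E$, and so $r\le\dim V\le n^2f$. This contradicts (3). Hence $\rho$ divides $s-1$.

The group $X$ acts by conjugation on $\operatorname{End}_Z(V)$. We claim that $E$ acts non-trivially. Otherwise, by the double centraliser theorem, $R$ lies in the algebra spanned by $Z$. Then $R$ stabilises each $V_i$. It also permutes the $V_i$ transitively, so every $V_i$ equals $V$. By Lemma 5.3 this algebra then has order at most $s$, whereas $|R|\ge d>s$. This proves the claim.

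It follows that $r\le(\dim V)^2\le n^4f^2$. The solutions with $s$ odd and $n\ge3$ are as follows.

| $s$ | $n$ | $d$ |
|---|---|---|
| 3 | $3,\dots,8$ | $14,\ 41,\ 122,\ 365,\ 1094,\ 3281$ |
| 5 | $3,4$ | $32,\ 157$ |
| 7 | $3$ | $58$ |
| 9 | $3,4$ | $92,\ 821$ |

Only for $(s,n,d)=(5,3,32)$ is $d$ a power of a prime dividing $s-1$. In that case $\dim V\le9$ and $|Z|$ divides 4.

Take $x\in G/P$ of order 31. It centralises $Z$ and is transitive on $E\setminus\{1\}$. Commutation in $R$ defines an $x$-invariant alternating form on $E\cong\mathbb F_2^5$. The dimension is odd, so the radical is non-zero, and is therefore all of $E$. Thus $R$ is abelian, and $R=Z\times[R,x]$ with $[R,x]\cong E$. Applying the observation above to $[R,x]\langle x\rangle$ gives $\dim V\ge31$, a contradiction. ∎

**Lemma 5.6.** *We have $(s,n)=(4,3)$, and $X$ has socle $M_{22}$.*

*Proof.* Let $T$ be the socle of $X$. Since $Z$ is cyclic, the last term of the derived series of $G/P$ is a central extension of $T$. So $T$ has a non-trivial projective representation in characteristic $p$ of degree at most $\dim V$.

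The possible values of $d=2+s+\dots+s^{n-1}$ up to 276 are
$$14,\ 22,\ 32,\ 41,\ 58,\ 74,\ 86,\ 92,\ 122,\ 134,\ 157,\ 184,\ 274.$$
This excludes every group in the table of (Q3) except $M_{22}$, for which $(s,n)=(4,3)$. It also excludes the degrees $7$, $21$, $28$ and $36$. It remains to exclude the infinite families.

*Alternating groups.* The action of $G_i/P$ on $V_i$ gives a non-trivial projective representation of $A_r$ of degree at most $nf$. This contradicts (Q5) and (3).

*The groups $\mathrm{PSL}_2$, $\mathrm{PSU}_3$, $\mathrm{Sz}$ and $\mathrm{Ree}$.* Here $r$ is a prime power, so $(s,n)\ne(4,3)$. By Zsigmondy's theorem, $p^{nf}-1$ has a primitive prime divisor $t$. It divides $r$, so $r$ is a power of $t$, and it does not divide $|Z|$.

Every non-trivial $t$-subgroup of $\mathrm{GL}_{nf}(p)$ is cyclic and irreducible, and its normaliser induces at most $nf$ automorphisms on it. By Lemma 5.3 and the Frattini argument, the normal subgroup of order $r$ in $X_i$ is therefore cyclic, and $X_i$ induces at most $nf$ automorphisms on it. Cyclicity forces $T=\mathrm{PSL}_2(r)$ with $r$ prime. Then $(r-1)/2\le nf$, contradicting (3).

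*The groups $\mathrm{PSL}_m(Q)$ with $m\ge3$, and $\mathrm{Sp}_{2m}(2)$ with $m\ge4$.* The prime $p$ is not the defining characteristic: in the first case because $Q\mid r$, and in the second by (4). The bounds in (Q5) give $d\le5\dim V$. By Lemma 5.4 this forces
$$d\in\{14,22,32,41,74,86,122\}.$$
None of these numbers is a degree in either family. ∎

**Lemma 5.7.** *Up to isomorphism, there is at most one design as in Lemma 5.6.*

*Proof.* Let $H\le G$ be the preimage of $M_{22}$. Then $H_i/P$ is a central extension of $\mathrm{PSL}_3(4)$ by $Z$, where $|Z|$ divides 3. It acts faithfully on $V_i\cong\mathbb F_2^6$.

By Steinberg's tensor product theorem, $\mathrm{SL}_3(4)$ has just four non-trivial absolutely irreducible modules of dimension at most 6 in characteristic 2. They are the natural module, its dual, and their Frobenius twists. The centre acts non-trivially on each. Hence $|Z|=3$, $H_i/P\cong\mathrm{SL}_3(4)$, and $H/P\cong3{\cdot}M_{22}$.

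Choose $z\in K$ of order 3. By Lemma 5.3, $z^2+z+1=0$ on each $V_i$, hence on $V$ and on $P$. So $P$ is an $\mathbb F_4$-space on which $z$ acts as a fixed scalar $\omega$ of order 3.

By the Frattini argument, $M=N_H(\langle z\rangle)$ is a complement to $P$ in $H$. Thus $M\cong3{\cdot}M_{22}$, with centre $\langle z\rangle$. Its action on $I$ is its unique transitive action of degree 22.

The element $z$ fixes exactly one member of each $\Delta_i$ and of each $\Gamma_j$. Taking these as origins identifies $\Delta_i$ with $P/P_i$, and $\Gamma_j$ with $P/P^j$. These are 3-dimensional $\mathbb F_4$-spaces, and $M$ permutes them by linear maps.

In each of the $M_i$-modules $\Delta_i$ and $\Gamma_i$, the element $z$ acts as $\omega$ and the parabolic subgroup $M_{ij}$ stabilises a hyperplane. Exactly one of the four modules above has these properties, and in it the hyperplane is unique. So the points and blocks, with their linear structures and $M$-actions, are determined up to isomorphism.

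The trace on $\Delta_i$ of the origin of $\Gamma_j$ is $z$-invariant and has size 16, so it contains the origin of $\Delta_i$. Therefore a point of $\Delta_i$ and a block of $\Gamma_j$ are incident exactly when they have the same image in $P/P_i^j$. In other words, incidence is given by a linear isomorphism $\theta_{ij}$ between the $M_{ij}$-invariant one-dimensional quotients of $\Delta_i$ and $\Gamma_j$.

By 2-transitivity, one $\theta_{ij}$ determines all the others. So any two possible systems $(\theta_{ij})$ differ by a single scalar. Multiplying every $\Gamma_j$ by that scalar gives an isomorphism between the two designs. ∎

### End of the proof of Theorem A

It remains to check that the examples have property (R). For the parameters in (b), and for (a) with $n=2$, see [CP, §2]. For (a) with $n\ge3$, see Theorem B.

In (c), the subgroup $M_{11}$ gives 12 classes of size 12. Equation (1) gives $\ell=6$, so each block misses one class. The traces on a class form an orbit of the 3-transitive group $M_{11}$ on 6-subsets, of length dividing 132. The orbits on 6-subsets have lengths 22, 110 and 792. So the traces form the Hadamard 3-design with 22 blocks, which is affine.

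In [CP, §8], the points are the cosets of 22 three-dimensional subspaces $U_i$ of $\mathbb F_4^6$. The base block is an orbit of $U_1{:}\mathrm{SL}_3(4)$. The two orbits of this group outside class 1 meet each other class in 16 and 48 points. The orbit containing the point $U_i$ meets class $i$ in the subspace $(U_1+U_i)/U_i$, which must therefore have size 16. So the traces are the planes of $\mathrm{AG}(3,4)$, and (R) holds. By Lemma 5.7, this is the only design arising in Lemma 5.6. ∎

## 6. Proof of Theorem B

### The designs and their flag-transitivity

The map $\nu$ is multiplicative and satisfies
$$z\,\nu(z)^\sigma=z^{\sigma^w}\nu(z).\tag{5}$$
If $\nu(z)=1$, then $z^{\sigma^w}=z$, and so $z=1$. Thus $\nu$ is a permutation of $F$.

Each block has $2^{n-1}(2^n-1)$ points. Two points in the same class lie on $(2^{n-1}-1)2^{n-1}$ blocks. Two points in different classes lie on $(2^n-2)2^{n-2}$ blocks, which is the same number. So $\mathcal D(\sigma,w)$ is a symmetric design with the stated parameters.

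To obtain it from [CP], take $\mathcal D_0$ to be the hyperplane design of $F$, and index its parallel classes by $z\in F^*$ using the forms $x\mapsto\operatorname{Tr}(x\nu(z))$. Take the trivial symmetric design on $F$, with the bijections $\psi_b(z)=b+z$. The block $a\in F$ of the transversal design selects from class $z$ the hyperplane $\operatorname{Tr}((x+a)\nu(z))=1$. For $w=1$ this is the description of $S^-(n)$ in [CP, §7].

The blocks are the translates of
$$D=\{(x,y):\operatorname{Tr}(x\nu(y))=1\}.$$
For $h\in F^*$ and $u\in F$, consider the additive bijections
$$(x,y)\mapsto\big(x/\nu(h),\ hy\big),\qquad\quad (x,y)\mapsto\big(x+uy^{\sigma^{-1}}+u^\sigma y^{\sigma^w},\ y\big).\tag{6}$$
The first clearly preserves $D$. So does the second: by (5),
$$\big(uy^{\sigma^{-1}}+u^\sigma y^{\sigma^w}\big)\nu(y)=g+g^\sigma,\qquad\text{where } g=uy^{\sigma^{-1}}\nu(y),$$
and this has trace zero.

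Maps of the first kind move any point of $D$ to a point $(x,1)$ with $\operatorname{Tr}x=1$. Maps of the second kind are transitive on these points, because $u+u^\sigma$ runs through all elements of trace zero.

So the maps (6) and the translations generate a flag-transitive group. Its elements have the form $(x,y)\mapsto(\alpha x+\phi(y),\,hy+b)$, so it is soluble and preserves the partition. This proves part 1.

Note that $(x,y)\mapsto(x^2,y^2)$ is also an automorphism.

### The partition is determined by the design

For $S\subseteq\mathbb Z_n$ write $z^S=\prod_{i\in S}z^{\sigma^i}$. These functions are the monomials $z^m$ with $0\le m<2^n$, so they are linearly independent over $F$. With $J=\{0,\dots,w-1\}$ we have
$$\nu(y+b)=\sum_{S\subseteq J}y^S\,b^{J\setminus S}.$$
In particular $\nu$ is not additive when $w\ge2$.

Call a set of four points *even* if every block meets it in an even number of points.

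**Lemma 6.1.** *If $w\ge2$, two points lie in the same class if and only if they lie in a common even set.*

*Proof.* Every affine plane inside a class is even, which gives one direction.

Conversely, let $\{(x_i,y_i):1\le i\le4\}$ be even. After a translation, $y_1=0$. Varying $a$ in the definition of incidence gives
$$\sum_i\nu(y_i+b)=0\quad\text{and}\quad\sum_i\operatorname{Tr}\big(x_i\nu(y_i+b)\big)=0\qquad\text{for all } b\in F.$$

The first identity gives $\sum y_i=\sum y_i^{1+\sigma}=0$. Hence $y_4=y_2+y_3$ and $y_2y_3^\sigma=y_2^\sigma y_3$. So $y_2$ and $y_3$ are linearly dependent over $\mathbb F_2$. After renumbering, $y_1=y_2=0$ and $y_3=y_4$.

Suppose $y_3\ne0$. By (6) we may take $y_3=1$. Put $\xi=x_3+x_4\ne0$. The second identity becomes
$$\operatorname{Tr}\big(\xi\,\nu(b+1)\big)=\operatorname{Tr}\big((x_1+x_2)\,\nu(b)\big).$$
Comparing coefficients of $b^S$ gives
$$\sum_{i:\ S\subseteq J+i}\xi^{\sigma^i}=0\qquad\text{whenever }|S|<w.$$
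For $S=\{1,\dots,w-1\}$ the indices are $i=0,1$, so $\xi=\xi^\sigma$ and $\xi=1$. Then $S=\{0\}$ shows that $w$ is even, and $S=\varnothing$ shows that $n$ is even. This contradicts $\gcd(w,n)=1$. So every even set lies in a class. ∎

### The full automorphism group

Let $w,w'\ge2$, and let $\Phi:\mathcal D(\sigma,w)\to\mathcal D(\sigma',w')$ be an isomorphism. Write $\nu'$ for the map defining the second design.

By Lemma 6.1, $\Phi$ induces a permutation $\pi$ of the set $F$ of classes. It sends blocks missing class $b$ to blocks missing class $\pi(b)$. On each class it preserves hyperplanes, so it is an affine map. Considering normal vectors of hyperplanes with respect to the trace form, we obtain maps $M_y\in\mathrm{GL}_{\mathbb F_2}(F)$ with
$$M_y\big(\nu(y+b)\big)=\nu'\big(\pi(y)+\pi(b)\big)\qquad\text{for all }y,b\in F.\tag{7}$$

First apply this to automorphisms. If $\pi=1$, then every $M_y=1$, so $\Phi$ acts as a translation on each class. Hence the kernel of the action on classes is an elementary abelian 2-group.

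Let $Y$ be the group induced on the classes. It contains $\mathrm{A\Gamma L}_1(F)$. By (7), the conjugate $\nu Y_0\nu^{-1}$ of the stabiliser of $0$ consists of additive maps.

So $|Y_0|\le|\mathrm{GL}_n(2)|$, and $Y$ does not contain $A_{2^n}$. Nor does $Y$ lie in $\mathrm{PGL}_2(2^n-1)$, whose Sylow 2-subgroups are dihedral. By (Q3), $Y$ is affine.

The translation group of $F$ is a 2-group, so it centralises a non-identity element of the socle of $Y$. Being self-centralising, it contains that element. Conjugating by $F^*$ shows that the socle is the translation group. Thus $Y_0\le\mathrm{GL}_n(2)$.

By (Q6), $Y_0$ has a normal subgroup $\mathrm{GL}_{F_0}(F)$ for some field $F_0$ of endomorphisms of $F$. The group $F^*$ is the derived group of $\mathrm{\Gamma L}_1(F)$, so it centralises $F_0$. Hence $F_0$ is a subfield of $F$.

Suppose $F_0\ne F$. Let $H$ be an $F_0$-hyperplane, and let $U$ be the group of $F_0$-transvections with axis $H$. The fixed set of $U$ is $H$, and its other orbits are the other cosets of $H$.

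The 2-group $\nu U\nu^{-1}$ is additive and commutes with $\nu(F_0^*)=F_0^*$, so it is $F_0$-linear. Its fixed set $\nu(H)$ is therefore an $F_0$-hyperplane. By its order, it is the full group of transvections with that axis. Consequently $\nu$ maps the cosets of $H$ to the cosets of $\nu(H)$.

This holds for every $H$. So $\nu$ is a parallelism-preserving collineation, fixing $0$, of an affine space of dimension at least 2. Such a map is additive, which is a contradiction.

Hence $F_0=F$ and $Y=\mathrm{A\Gamma L}_1(F)$. This proves part 2.

### Isomorphisms

The design $S^-(n)$ has an insoluble automorphism group, so it is not isomorphic to any design with $w\ge2$. Let $w,w'\ge2$, and let $\Phi$ and $\pi$ be as above. We may assume $\pi(0)=0$.

By part 2, $\pi$ normalises $\mathrm{A\Gamma L}_1(F)$. It normalises the translation group, so it is additive. It also normalises $\mathrm{\Gamma L}_1(F)'=F^*$, so $\pi\in\mathrm{\Gamma L}_1(F)$. After composing $\Phi$ with an automorphism, we may assume $\pi=1$.

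Now (7) shows that the multiplicative map $\tau=\nu'\circ\nu^{-1}$ is additive, so $\tau\in\operatorname{Aut}F$. Conversely, if $\nu'=\tau\circ\nu$ with $\tau\in\operatorname{Aut}F$, then $(x,y)\mapsto(x^\tau,y)$ is an isomorphism.

Write $\sigma'=\sigma^t$ with $|t|\le n/2$. The condition $\nu'=\tau\circ\nu$ says that $\{0,t,\dots,(w'-1)t\}$ is a translate of $J$ in $\mathbb Z_n$. This forces $w=w'$ and $|J\setminus(J+t)|=1$. Since
$$|J\setminus(J+t)|=\min(w,\ n-w,\ |t|),$$
we get $w=n-1$ or $t=\pm1$. In both cases the two sets are indeed translates. This proves part 3.

Finally, $w=1$ and $w=n-1$ give one design each. Each of the other $\varphi(n)-2$ values of $w$ gives $\varphi(n)/2$ designs. ∎
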